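# The Black-Box PPP and PWPP Hierarchies Are Infinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allowing the map in a collision-finding problem to call a collision-finding oracle gives a hierarchy $\mathsf{PPP}\subseteq\mathsf{PPP}^{\mathsf{PPP}}\subseteq\cdots$ inside $\mathsf{TFNP}$. We prove that this hierarchy is infinite in the black-box setting, and so is its analogue for $\mathsf{PWPP}$. Each level contains a problem that polynomially many adaptive calls to the previous level cannot solve. We also show that finding a three-way collision in a map from $2N+1$ points to $N$ lies outside every level. Finally, the class $\mathsf{PLC}$ (Polynomial Long Choice) is incomparable with every level from the second on, which answers a question of Ghentiyala and Li. The main tool is a switching lemma that removes the innermost layer of pigeonhole oracles.

**Keywords:** TFNP, PPP, PWPP, PLC, oracle hierarchy, switching lemma, separation

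## 1. Introduction

The class $\mathsf{TFNP}$ [MP91] consists of the $\mathsf{NP}$ search problems in which every instance has a solution. Its subclasses are organized by the principle that guarantees the solution. For $\mathsf{PPP}$ [Pap94], the task is to find a collision in a map from $N+1$ points to $N$. For $\mathsf{PWPP}$ [Jeř16], the map has $2N$ points. A basic question about any such principle is whether repeated use gives more than a single use.

For local search and parity arguments it does not: $\mathsf{PLS}$ and $\mathsf{PPA}$ are closed under Turing reductions [BJ12]. The pigeonhole classes behave differently. In the black-box setting, Turing closure fails for $\mathsf{PPP}$ [FGPR24] and, by a recent result of Hubáček [Hub26], for $\mathsf{PWPP}$.

**From adaptive calls to nested calls.** A Turing reduction applies the principle to polynomially many efficiently computable maps. One can also apply it to a map whose *values* are themselves obtained from the principle, thereby combining exponentially many applications. Ghentiyala and Li [GL25] formalized this as
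$$\mathsf{PPP}^1=\mathsf{PPP},\qquad \mathsf{PPP}^{k+1}=\mathsf{PPP}^{\mathsf{PPP}^k},$$
and likewise for other classes. They proved that the hierarchies over $\mathsf{PLS}$, $\mathsf{PPA}$ and $\mathsf{LOSSY}$ collapse to the first level. For $\mathsf{PPP}$ and $\mathsf{PWPP}$, the failure of Turing closure separates the first two levels. To our knowledge, no higher levels had been separated.

A different model of iterated pigeonhole reasoning is the class $\mathsf{PLC}$ [PPY23], which captures the usual proof of Ramsey's theorem. Its authors asked whether $\mathsf{PLC}\subseteq\mathsf{FP}^{\mathsf{PPP}}$. Ghentiyala and Li asked whether either of $\mathsf{PLC}$ and $\mathsf{PPP}^{\mathsf{PPP}}$ contains the other.

**Our results.** We prove the following in the black-box setting.

1. Both hierarchies are infinite. For every $k$, we have $\mathsf{PPP}^{k+1}\not\subseteq\mathsf{FP}^{\mathsf{PPP}^k}$ and $\mathsf{PWPP}^{k+1}\not\subseteq\mathsf{FP}^{\mathsf{PWPP}^k}$ (Theorem 7).
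2. Finding a three-way collision in a map $[2N+1]\to[N]$ lies in $\mathsf{PLC}$, but in $\mathsf{FP}^{\mathsf{PPP}^k}$ for no $k$ (Theorem 12 and Lemma 14).
3. $\mathsf{PWPP}^{\mathsf{PWPP}}\not\subseteq\mathsf{FP}^{\mathsf{PLC}}$ (Theorem 15).

In particular, $\mathsf{PLC}$ and $\mathsf{PPP}^{\mathsf{PPP}}$ are incomparable. All our lower bounds are exponential in the bit length $\log N$.

The hard problems form a tree of collision-finding instances in which the value of a node becomes visible only after a collision is found among its children. We show that a random restriction removes both the bottom layer of the tree and the innermost layer of oracle calls. For $\mathsf{PWPP}$ this follows from a counting argument. For $\mathsf{PPP}$, a query may have just one surplus pigeon, so no exceptional pigeons can be discarded, and a switching lemma is needed. Whether the Ramsey problem lies in some level of the $\mathsf{PPP}$ hierarchy remains open.

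### 1.1. Related Work

**Adaptivity and multi-collisions.** Our gating of values extends the endpoint-revealing trees of [Hub26], and Lemma 8 develops the tainted-input argument of that paper. Fleming, Grosser, Pitassi and Robere [FGPR24] showed that one $\mathsf{PPP}$ call cannot solve two independent instances. Lemma 9 is a many-instance strengthening of this. Jain, Li, Robere and Xun [JLRX24] proved that three-way collisions are outside $\mathsf{PPP}$, and Mao and Zhang [MZ26] proved the corresponding cryptographic separation. Rothblum and Vasudevan [RV22] obtain multi-collisions in strongly compressing maps by placing a collision finder inside a hash function. Our second result shows that such nesting fails at the tight compression rate.

**Switching lemmas and pseudoexpectations.** The layer-by-layer plan follows Håstad's proof that the relativized polynomial hierarchy is infinite [Hås86], and our analysis is a probabilistic version of Razborov's encoding argument [Raz95]. The classical switching lemmas for the pigeonhole principle [PBI93, KPW95] produce trees that may ask which pigeon occupies a hole. Such queries would make our problems easy. Our trees avoid them, because they only need to find some solution of a total problem.

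The weights on partial matchings come from [BCEIP98, FGPR24, JLRX24]. Section 6 uses small-range distributions [Zha12] and interpolation nodes modelled on Špalek's dual polynomial for OR [Špa08]. The approximate degree of OR was used for $\mathsf{TFNP}$ separations in [GHJ+22].

## 2. Preliminaries

An input is a table of variables with values in $[N]$. A *term* is a partial assignment, and we identify a path in a decision tree with the term it reads. We write $(m)_t=m(m-1)\cdots(m-t+1)$.

**Definition 1 (nested algorithms).** A *level-0 query* asks for one variable. For $j\ge1$, a *level-$j$ query* is a family $(D_i)_{i\in I}$ of decision trees that ask queries of levels below $j$ and have outputs in $[H]$, where $|I|>H$. It is *weak* if $|I|\ge2H$.

An *oracle* for an input is a function $O$ that assigns to each query of positive level two distinct indices whose trees have the same output when run with the input and $O$.

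A *level-$k$ algorithm* is a decision tree asking queries of level at most $k$. It must output a solution for every input and every oracle. It is *weak* if all queries of positive level in it, at any depth of nesting, are weak. It has *complexity at most $T$* if all its trees have depth at most $T$, all index sets have size at most $2^T$, and it contains at most $2^T$ queries of positive level.

In [GL25], the complete problem for $\mathsf{PPP}^{k+1}$ is the pigeonhole problem for a circuit with gates for the complete problem of $\mathsf{PPP}^k$. A solution also lists the gate answers needed to verify it, and equal gate inputs must receive equal answers. Answers drawn from one function $O$ meet this condition. For fixed $k$, a tree can recompute the lists from $O$ with polynomial overhead.

Hence an efficient black-box Turing reduction to $\mathsf{PPP}^k$ gives a level-$k$ algorithm of complexity $\operatorname{polylog}N$, and one to $\mathsf{PWPP}^k$ gives a weak such algorithm. Our upper bounds are uniform, so the usual diagonalization [BCEIP98] turns our results into oracle separations.

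A *solution pair* for a level-1 query consists of two complete paths, in trees with distinct indices, that have the same output and agree on their common variables. We identify it with the union of the paths, and fix an order on the solution pairs of each query.

**Definition 2 (3-Pigeon and Long Choice).**

- In $\text{3-Pigeon}_N$, the input is a map $[2N+1]\to[N]$. A solution is three distinct points with the same value.
- In Long Choice [PPY23], the input consists of predicates $P_0,\dots,P_{n-2}$, where $P_i$ takes $i+2$ arguments from $\{0,1\}^n$. A solution is a sequence of distinct $a_0,\dots,a_n$ such that, for each $i$, the value $P_i(a_0,\dots,a_i,a_j)$ is the same for all $j>i$.

The class $\mathsf{PLC}$ consists of the problems many-one reducible to Long Choice.

## 3. Deep Collision-Finding

Fix $M>N$ and consider the complete $M$-ary tree of height $k$, whose leaves have height 0. We write $va$ for the $a$-th child of a node $v$.

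**Definition 3 ($\text{DeepCollision}_k(M,N)$).** The only *certificate* for a leaf is the empty string. A certificate for an internal node $v$ is a tuple $(a,\pi,b,\pi')$ such that $a\ne b$, the strings $\pi$ and $\pi'$ are certificates for $va$ and $vb$, and $F_{va}(\pi)=F_{vb}(\pi')$.

- **Instance:** For every non-root node $v$, a table $F_v$ assigning a value in $[N]$ to every string of the format of a certificate for $v$.
- **Solution:** A certificate for the root.

Every node has a certificate, by induction and the pigeonhole principle. For fixed $k$, certificates have length $O(\log M)$.

**Observation 4.** $\text{DeepCollision}_k(N+1,N)$ lies in $\mathsf{PPP}^k$, and $\text{DeepCollision}_k(2N,N)$ lies in $\mathsf{PWPP}^k\subseteq\mathsf{PPP}^k$.

*Proof.* Associate with each internal node $v$ a circuit. On input $a$, it obtains a certificate $\pi$ for $va$ and outputs $F_{va}(\pi)$. If $va$ is internal, $\pi$ comes from an oracle call on the circuit of $va$. A collision, together with its gate answers, gives a certificate for $v$. ∎

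## 4. Every Level Is Strictly Stronger in the Decision-Tree Model

We first pass to instances with one value per node.

**Definition 5 (gated algorithms).** In $\text{Root}_k(M,N)$, the input gives every non-root node a *label* in $[N]$. The task is to find two children of the root with the same label. A decision tree is *gated* if it reads the label of an internal node only after it has read, on the same path, equal labels at two children of that node. An algorithm is gated if each of its trees is.

**Lemma 6 (gated normal form).** A level-$j$ algorithm of complexity $T$ for $\text{DeepCollision}_k(M,N)$ yields a gated level-$j$ algorithm of complexity $2^kT$ for $\text{Root}_k(M,N)$. Weakness is preserved.

*Proof.* Given labels $\lambda$, define the tables by induction on height. Put $F_v(\pi)=\lambda(v)$ if $\pi$ is a certificate for $v$, and $F_v(\pi)=1$ otherwise. To evaluate $F_v(\pi)$, check $\pi$ from the leaves upward, stop at the first failure, and read $\lambda(v)$ if there is none. This is gated and reads fewer than $2^k$ labels. A certificate for the root names two children with equal labels. ∎

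**Theorem 7.** For every $k\ge1$ there is $\varepsilon>0$ such that the following hold for all large $N$.

(a) Every level-$(k-1)$ algorithm for $\text{DeepCollision}_k(N+1,N)$ has complexity greater than $N^\varepsilon$.

(b) Every weak level-$(k-1)$ algorithm for $\text{DeepCollision}_k(2N,N)$ has complexity greater than $N^\varepsilon$.

**Roadmap of the lower bound.** We fix all leaf labels so that a copy of $\text{Root}_{k-1}$ remains and every level-1 query can be answered by a shallow gated tree. Substituting these trees lowers the level of the algorithm by one.

Lemma 8 does this for weak queries. For general queries, Lemma 9 shows that there is always a potential solution requiring at most one new collision among the leaves. Lemma 10 shows that, after a random restriction, repeatedly trying the first potential solution succeeds quickly.

**Solvers.** Fix $k\ge2$ and a gated algorithm of complexity $T\ge1$. Put
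$$m=\lfloor N^{1/(2k+22)}\rfloor,\qquad s=T+2.$$
Assume that $20T^3\le m$ and that $m$ is large in terms of $k$. Call nodes of height 1 *blocks* and nodes of height 2 *parents*.

Suppose a restriction has fixed all leaf labels. A *solver* for a level-1 query is a decision tree over the remaining labels that always returns a valid answer. It must be gated in the remaining tree, whose leaves are blocks.

Our solvers store the labels they have read in a partial assignment $\eta$. To *climb* from a block is to read its label and then proceed upward as follows. While the node just read has an equally labelled sibling in $\eta$, read the node above it, unless that node is the root or is already in $\eta$. A climb is gated, reads at most $k-1$ labels, and maintains this invariant:

$(*)$ Every non-root node with two equally labelled children in $\eta$ is itself in $\eta$.

**Lemma 8 (solvers for weak queries).** In $\text{Root}_k(M,N)$, choose the leaf labels independently and uniformly, and confine all other labels to $[m]$. Each weak level-1 query has a solver of depth at most $ks$, except with probability less than $2^{-T}$.

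*Proof.* Call an index $i$ *stuck* if $D_i$, run on the leaf labels and $\eta$, reaches a label outside $\eta$. By gating and $(*)$, the first such label belongs to a block, and $D_i$ has read two equally labelled leaves of that block. If fewer than half of the indices are stuck, more than $H$ trees finish, and two of them give a valid answer.

Choose independent lists $L_1,\dots,L_s$, each of $m^3$ uniform indices. At stage $t$, if some index in $L_t$ is stuck, take the first one and climb from the block where it is stuck. Otherwise output two indices that are not stuck and have equal outputs. The procedure fails if there are no such indices or if it completes $s$ climbs.

Fix the sequence of labels returned to the climbs; there are at most $m^{ks}$ choices. The probability that at some stage at least half of the indices are stuck, but none in $L_t$ is, is at most $s2^{-m^3}$.

If $s$ climbs occur, then running the listed trees reads at most $sm^3T\le m^5$ leaves and finds collisions in $s$ distinct blocks. Each fresh leaf repeats an earlier label with conditional probability at most $m^5/N$. So this has probability at most $(m^{10}/N)^s$.

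The total failure probability is at most
$$m^{ks}\bigl(s2^{-m^3}+(m^{10}/N)^s\bigr)<2^{-T}.\qquad∎$$

For the next lemma, consider disjoint blocks, each with $m+1$ points and its own $m$ labels. A *matching* is a term that is injective in every block.

**Lemma 9 (one collision suffices).** Let $m\ge20T^3$. Suppose $H+1\le2^T$ trees of depth at most $T$ have outputs in $[H]$ on all their paths that are matchings. Then some solution pair consists of two matchings whose union has at most one colliding pair of points.

*Proof.* If block $x$ has $m_x$ labels and a matching $\tau$ assigns $t_x$ of its points, put
$$\operatorname{wt}(\tau)=\prod_x\frac1{(m_x)_{t_x}}.$$
The complete matching paths of each tree have total weight 1. Hence, for some output, the multiset $\mathcal F$ of matching paths with that output has weight at least $1+1/H$.

Distinct paths in one tree disagree on a point. So if the lemma fails, then:

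$(\dagger)$ Any two members of $\mathcal F$ disagree on a point, or their union has at least two colliding pairs.

Write $\mu=\sum_{\mathcal F}\operatorname{wt}(\tau)$ and $\nu=\sum_{\mathcal F}\operatorname{wt}(\tau)|\tau|$. Write $\mu_a$ and $\mu_y$ for the weight of the members using point $a$ and label $y$, respectively.

To *restrict* by $a\mapsto y$, keep those $\tau$ for which $\tau\cup\{a\mapsto y\}$ is a matching, and delete $a$ and $y$ from them and from the block. This preserves $(\dagger)$, and each block still has one more point than labels. Averaged over $y$, each member keeps its weight. Thus the new values satisfy
$$\mathbb E_y[\mu']=\mu,\qquad \mathbb E_y[\nu']=\nu-\mu_a.\tag{1}$$

We claim that if $(\dagger)$ holds, $\mu>1$, and all $m_x\ge m/2$, then
$$\mu\le\nu\le2T\quad\text{and}\quad \mu_a\ge\frac1{2T}\ \text{ for some point }a.\tag{2}$$

Form a random *world* by omitting a uniform point in each block and matching the other points uniformly with the labels. With $\gamma=2T/m$, the world contains $\tau$ with probability at least $(1-\gamma)\operatorname{wt}(\tau)$. By $(\dagger)$, it contains at most one member. Therefore $\mu\le2$, and the world contains no member with probability less than $\gamma$.

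Fix a label $y$. Exchanging the omitted point of its block with the point at $y$ is a measure-preserving involution on worlds. Suppose a world contains a member using $y$. The exchanged world does not contain that member. It contains no other member either, because the union of the two worlds is a function with only one colliding pair. Hence $(1-\gamma)\mu_y<\gamma$, and $\mu_y\le2\gamma$.

Since $\mu>1$, there are at least two members, so by $(\dagger)$ none is empty. This gives $\mu\le\nu\le2T$. Every member shares a point or a label with a fixed member $\tau_0$. The labels of $\tau_0$ account for weight at most $2\gamma T\le1/2$, so one of its points has weight at least $1/(2T)$. This proves (2).

Let $\delta=1/(4T^2)$ and $r=(\mu-1)/\nu$. For the point in (2), we have $\mu_a\ge\delta\nu$. By (1),
$$\mathbb E_y\bigl[\mu'-1-(1+\delta)r\nu'\bigr]\ge\delta^2(\mu-1)>0.$$
So some restriction keeps $\mu>1$ and multiplies $r$ by more than $1+\delta$. Initially $r\ge2^{-T}/(2T)\ge2^{-2T}$. After $8T^3$ restrictions we have $r\ge1$, while every block still has at least $m/2$ labels. This contradicts $\mu\le\nu$. ∎

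**The random restriction.** Now consider $\text{Root}_k(N+1,N)$. Working down from the root, each retained node of height at least 3 retains its first $m+1$ children, whose labels are confined to $[m]$. Its other children receive the labels $m+1,\dots,N$, one each, and everything below them is fixed arbitrarily. From now on we consider only retained parents and their blocks.

For each parent or block $v$, independently choose:

- a uniform surjection $g_v$ from its children onto $[N]$, which has exactly one *doubled* label;
- a uniform $m$-element set $Y_v\subseteq[N]$ containing the doubled label.

The $m+1$ children in $g_v^{-1}(Y_v)$ are *free*. The free children of parents are the *live* blocks. For every block $x$, also choose a uniform surjection $f_x$ from its free leaves onto $Y_x$.

Let $\rho$ consist of the sets $Y_v$ for parents and live blocks, the values of $g_v$ on their non-free children, and all of $g_x$ for blocks that are not live. Fix these labels, and fix the free leaves of each live block $x$ by $f_x$. The label of a live block with parent $u$ remains a variable with range $Y_u$.

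What remains is a copy of $\text{Root}_{k-1}(m+1,m)$. At each of its internal nodes, a fixed child's label differs from the labels of all its siblings. Hence gated trees remain gated.

Given $\rho$ and $f$, the maps $g_v$ on the free children of parents and live blocks are independent uniform surjections onto $Y_v$. These values are used only in the analysis.

**Lemma 10 (switching lemma for pigeonhole queries).** After this restriction, each level-1 query has a solver of depth at most $ks$, except with probability less than $2^{-T}$.

*Proof.* **The solver.** It maintains $\eta$, a set $R$ of *revealed* live blocks, and a set $B_u\subseteq Y_u$ of *banned* labels for each parent $u$. All are initially empty. The *known* labels are those fixed in the preliminary trimming, those in $\rho$ and $\eta$, and the leaf labels of revealed blocks.

A solution pair is a *candidate* if it agrees with the known labels and its remaining assignments are of the following two kinds.

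1. Free leaves of an unrevealed live block $x$ receive values in $Y_x$, with at most one colliding pair in $x$. We call these its *new leaves*.
2. Unrevealed live blocks with parent $u$ receive distinct values in $Y_u\setminus B_u$.

A candidate always exists. Run each tree on the known labels, answering unknown leaves of $x$ injectively from $Y_x$. Such a path sees no collision in an unrevealed live block, so by gating it does not read that block's label. By gating and $(*)$, it reads no unknown label higher up either. Lemma 9, applied to $H+1$ of the trees, supplies a candidate.

At each stage, take the first candidate. If it uses only known labels, output its two indices. Otherwise let $X$ be the set of blocks containing its new leaves. By gating, $X$ includes every block assigned under item 2, so $X$ is nonempty.

Give each $x\in X$, with parent $u$, a *wanted label*. This is its value in the candidate if it has one. Otherwise it is the least label in $Y_u\setminus B_u$ not wanted by a sibling. Reveal all blocks in $X$, climb from each, and ban their wanted labels and their actual labels. Abort if now $|R|\ge s$.

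We always have $|R|<s+2T\le m/4$, so enough labels are available. If no run aborts, this is a solver of the required depth.

For each $(\rho,f)$ that admits an aborting run, select one. Let $w_x\ge1$ be the number of new leaves of $x$ at the stage when it is revealed, and put $w=\sum_{x\in R}w_x$. Then $s\le|R|\le w$. Let $\mathrm{Bad}_w$ be the event that an aborting run exists and the selected run has this value of $w$.

**Matching the run.** Say that $g$ *matches* the run if, for every revealed block $x$ with parent $u$:

- $g_x$ agrees with the values that the candidate gave to the new leaves of $x$;
- $g_u(x)$ is the wanted label of $x$, and is not doubled in $g_u$.

A uniform surjection from $m+1$ points onto $m$ labels extends a given map on $t$ points with exactly one colliding pair with probability
$$\frac{(m+1-t)!}{\binom{m+1}2m!}\ge m^{-t-1}.$$
For a block, add one point to create a collision if necessary. This gives probability at least $m^{-w_x-2}$. For a parent with $r\ge1$ revealed blocks, the wanted labels are distinct. Adding two points on a further label gives probability at least $m^{-r-3}$. Therefore
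$$\Pr[\mathrm{Bad}_w\text{ and }g\text{ matches}]\ge m^{-7w}\Pr[\mathrm{Bad}_w].\tag{3}$$

**Replaying the run.** List each $Y_v$ in random order, with its doubled label first. Given $g$, the lists $Y_u$ and the pairs $(Y_x,f_x)$ are independent. The later entries of each list are uniformly random distinct non-doubled labels.

The *record* of a run gives, stage by stage:

- for each new leaf, its position in the candidate, the position of its value in $Y_x$, and a bit marking the last new leaf of the stage;
- for each block revealed, the positions in $Y_u$ of its wanted and actual labels, and the at most $k-2$ further labels read in its climb.

There are at most $(4Tm^{k+1})^w$ records with $w$ new leaves.

Given $g$ and a record, we replay the run while exposing the lists gradually. At the start of a stage we know $R$, $\eta$, the banned labels, and the leaf labels in $R$. Extend these labels and those fixed in the trimming as follows. Use $g$ for all other leaves. Give each unrevealed block $x$ the label $g_u(x)$, unless that label is banned or doubled, in which case leave $x$ unassigned. Select the first solution pair contained in this partial assignment.

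If $g$ matches the run, the selected pair is the candidate of that stage. Indeed, the candidate is contained in the assignment by the definition of matching; the labels of non-live blocks lie outside $Y_u$, so they are neither banned nor doubled. Conversely, every solution pair contained in the assignment is a candidate. Each $g_x$ has only one colliding pair, and the non-doubled values of $g_u$ are distinct.

The record now identifies the new leaves, and hence $X$. For each $x\in X$, make these *tests*:

- each non-doubled value of $g_x$ on a new leaf occurs at its recorded position in $Y_x$;
- $g_u(x)$ occurs at its recorded position in $Y_u$.

After the tests, expose $Y_x$ and $f_x$ for $x\in X$, and expose the entries of $Y_u$ recorded as actual labels. This determines the next state.

The replay rejects if the record cannot be followed, a test fails, a tested label was already exposed in its list, or fewer than $w/2$ tests are made in total. Each permitted test passes with conditional probability at most $1/(N-m)$. So a fixed record is accepted with probability at most $(N-m)^{-w/2}$.

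The record of a matched run is accepted. When $x$ is revealed, only the doubled label of $Y_x$ has been exposed. At the start of a stage, only doubled or banned labels of $Y_u$ have been exposed, and the wanted labels are distinct and avoid both. Finally, $x$ contributes at least $\max(w_x-2,0)+1\ge w_x/2$ tests.

Combining this with (3),
$$\Pr[\mathrm{Bad}_w]\le\left(\frac{4Tm^{k+8}}{\sqrt{N-m}}\right)^{w}\le4^{-w}.$$
The sum over $w\ge s$ is less than $2^{-T}$. ∎

*Proof of Theorem 7.* Pass to a gated algorithm by Lemma 6. For $k\ge2$, apply Lemma 10 in case (a) and Lemma 8 in case (b). By a union bound, some restriction gives solvers for all level-1 queries at once. Substitute the solvers for those queries.

The result is gated, its level is lower by one, and its complexity is at most $kT(T+2)$. It solves $\text{Root}_{k-1}(m+1,m)$ in case (a), and $\text{Root}_{k-1}(M,m)$ with unchanged $M$ in case (b). To see this, note that any oracle for the new algorithm, together with the solvers, defines an oracle for the old one.

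Each step changes $T$ and $N$ only polynomially. If $T\le N^\varepsilon$ for a small enough $\varepsilon=\varepsilon(k)$, we can perform $k-1$ steps. We obtain an ordinary decision tree that finds a collision among labels in $[N']$ with at most $N'-2$ queries. Answering with distinct labels defeats it. ∎

**Corollary 11.** In the black-box setting, $\mathsf{PPP}^k\subsetneq\mathsf{PPP}^{k+1}$ and $\mathsf{PWPP}^k\subsetneq\mathsf{PWPP}^{k+1}$ for every $k\ge1$.

## 5. Three-Way Collisions Escape Every Level

**Theorem 12.** For every $k$ there is $\varepsilon>0$ such that, for large $N$, every level-$k$ algorithm for $\text{3-Pigeon}_N$ has complexity greater than $N^\varepsilon$.

Here the restriction removes a level of oracles while leaving a smaller copy of the same problem. In place of Lemma 9 we use the following known argument [BCEIP98, JLRX24].

**Lemma 13.** Suppose $H+1$ trees of depth at most $T$ read values from a set of at least $T^2$ labels and have outputs in $[H]$. Then some solution pair consists of two injective paths.

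*Proof.* Use the weights from Lemma 9, with a single block having any number of points. Some output has weight greater than 1. It suffices to show that injective terms of size at most $t$ that pairwise disagree have total weight at most 1, provided there are at least $t^2$ labels.

If one term is empty, it is the only term. Otherwise every term shares a point with a fixed member $\tau_0$. Restrict by a uniform injection on the domain of $\tau_0$. This preserves weight on average and reduces every surviving size to at most $t-1$. At least $(t-1)^2$ labels remain, so induction applies. ∎

*Proof of Theorem 12.* Put $m=\lfloor N^{1/22}\rfloor$ and $s=T+2$, and assume $20T^3\le m$. Choose a uniform map $g\colon[2N+1]\to[N]$ in which one label has three preimages and all others have two. Choose a uniform $m$-set $Y$ containing the tripled label. Let $\rho$ fix $g$ outside $g^{-1}(Y)$, and confine the other $2m+1$ values to $Y$. This leaves $\text{3-Pigeon}_m$.

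For a level-1 query, the solver maintains the values $\eta$ it has read and a banned set $B\subseteq Y$. A candidate is a solution pair that agrees with $\rho$ and $\eta$ and gives its other points values in $Y\setminus B$, each at most twice. Call these points *new* and these values *wanted*.

The solver takes the first candidate and outputs its indices if it has no new points. Otherwise it reads the new points and bans their wanted and actual values. It aborts once it has read at least $s$ points. Since $|B|\le m/2$ throughout, Lemma 13 guarantees a candidate.

For each $\rho$ admitting an aborting run, select one, and let $w$ be its number of new points. Thus $s\le w\le m/4$. Say that $g$ matches the run if it gives all new points their wanted values and its tripled label is not wanted.

Over the whole run, each value is wanted at most twice. Given $\rho$, the tripled label is not wanted with probability at least $1/2$. Conditioned on that label, all wanted values are attained with probability at least $(2m+1)^{-w}$. So $g$ matches with probability at least $(6m)^{-w}$.

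List $Y$ in random order with the tripled label first. For each new point, record its position in the candidate, an end-of-stage bit, and the positions in $Y$ of its wanted and actual values. There are at most $(4Tm^2)^w$ records.

To replay a stage, extend $\eta$ by $g$ on all unread points whose $g$-values are neither banned nor tripled. Select the first solution pair contained in this assignment. Every such pair is a candidate. If $g$ matches the run, the candidate of the stage is among them, so it is the one selected.

Test each distinct wanted value against its recorded position in $Y$, and then expose the recorded actual values. Use the same rejection rules as in Lemma 10. A matched run makes at least $w/2$ tests, all on unexposed labels, and its record is accepted. Each fixed record is accepted with probability at most $(N-m)^{-w/2}$. Hence an aborting run exists with probability at most
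$$\sum_{w\ge s}\left(\frac{24Tm^3}{\sqrt{N-m}}\right)^w<2^{-T}.$$

Some restriction therefore lowers the level by one and leaves complexity at most $T(T+2)$. If $T\le N^\varepsilon$ for a small enough $\varepsilon$, then $k$ repetitions give an ordinary tree for $\text{3-Pigeon}_{N'}$ of depth at most $N'-3$. Answering with distinct values defeats it. ∎

**Lemma 14.** 3-Pigeon lies in $\mathsf{PLC}$.

*Proof.* Let $h\colon[2N+1]\to[N]$. Choose the least $p$ with $2^p\ge N+1$, and put $j=p+2$ and $Q=2^{j-1}-1$. In a universe of size $2^{p+j}$, identify $(2N+1)Q$ elements with the pairs $(x,i)\in[2N+1]\times[Q]$. Call the others dummies.

Distribute the universe among $2^p$ *cells*. The pair $(x,i)$ goes to cell $h(x)$. The dummies go to the other cells, at most $2^j-1$ to each. They fit because $2^{j-1}\ge N+1+2^p$, which is equivalent to
$$2^{p+j}-(2N+1)Q\le(2^p-N)(2^j-1).$$
The first $p$ predicates give the bits of the cell of their last argument. Thus, in any solution, $a_p,\dots,a_{p+j}$ share a cell.

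Assign each element of this cell one of $2^j-1$ *slots*. In a dummy cell, use distinct slots. Otherwise write $a_p=(x^*,i^*)$, and let the slot of $(x,i)$ consist of $i$ and a bit saying whether $x=x^*$.

The remaining $j-1$ predicates force two of $a_p,\dots,a_{p+j}$ to share a slot, as in the $\mathsf{PPP}$-hardness proof of [PPY23]. Start with all slots. At each step, delete the slot of the current element and split the remaining slots into lower and upper halves. The predicate reports the half containing the slot of its last argument, and we continue in the half of the next element. If all slots were distinct, the last two elements would lie in a set containing just one slot, a contradiction.

So the cell is not a dummy cell, and we obtain $(x,i)\ne(x',i)$ in the same slot. Neither $x$ nor $x'$ can equal $x^*$, so $x,x',x^*$ form a three-way collision. All predicates are computable in polynomial time. ∎

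## 6. Long Choice Does Not Reach the Second Level

Consider a decision tree of depth $T$ that may read variables and make Long Choice queries. Each query has $n\le T$, and each predicate value is computed by a tree of depth at most $T$ over the input.

**Theorem 15.** For large $N$, every such algorithm for $\text{DeepCollision}_2(2N,N)$ has $T>N^{1/20}$.

**Roadmap of the lower bound.** We construct a functional that gives solutions weight zero but is almost nonnegative on squares. This positivity lets an adversary follow the majority argument behind Long Choice.

Identify terms with their indicator functions. A function has degree at most $d$ if it is a linear combination of terms of size at most $d$. Put $d=\lfloor N^{1/3}/30\rfloor$.

**Lemma 16 (a pseudoexpectation).** There is a linear functional $E$ on functions of degree at most $2d$ such that $E[1]=1$, every term containing a solution has value 0, and
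$$E[p^2]\ge-2^{-d}\Bigl(\sum_\tau|c_\tau|\Bigr)^2\tag{4}$$
whenever $p=\sum_\tau c_\tau\tau$ with all $|\tau|\le d$.

*Proof.* **One block.** The leaves of a block define a map $f\colon[2N]\to[N]$. For $K\le N$, let $\mu_K$ be the law of a uniform map $[2N]\to[K]$ followed by a uniform injection $[K]\to[N]$. With $\theta=1/K$, a term on $t$ points with $r$ distinct values has probability
$$\frac{\theta^{t-r}\prod_{i<r}(1-i\theta)}{(N)_r}.$$
This is a polynomial in $\theta$ of degree at most $t$. It vanishes at $0$ if the term contains a collision.

Put $D=4d$, $K_0=N$ and $K_1=\lfloor N/257\rfloor$. For $2\le j\le D$, put $K_j=\lfloor K_{j-1}(j-1)^2/j^2\rfloor$. Since $j^2K_j\ge K_1-D^3>0$, all $K_j$ are positive. The numbers $\theta_j=1/K_j$ satisfy $\theta_1\ge257\theta_0$, and $\theta_j/j^2$ is nondecreasing for $j\ge1$.

Let $\lambda_0,\dots,\lambda_D$ be the Lagrange coefficients for evaluating a polynomial of degree at most $D$ at 0 from its values at these nodes. Then $\lambda_0>0$, and for $j\ge1$,
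$$|\lambda_j|\le\frac1{257j^2-1}\prod_{\substack{1\le i\le D\\ i\ne j}}\frac{i^2}{|i^2-j^2|}
=\frac1{257j^2-1}\cdot\frac{2(D!)^2}{(D-j)!(D+j)!}\le\frac1{128j^2}.$$

Define
$$\alpha=\sum_{j\ge0}\lambda_j\mu_{K_j},\qquad \beta=\sum_{j\ge1}|\lambda_j|\mu_{K_j}.$$
The signed measure $\alpha$ has mass 1 and vanishes on terms of size at most $D$ containing a collision. The measure $\beta$ has mass $\epsilon<1/64$. Moreover, $\mu=(\alpha+\beta)/(1+\epsilon)$ is a probability distribution.

**The functional.** Given $f$ and a label $y$, complete the block's variables by setting $F_x(a,b)=y$ at collisions of $f$, and $F_x(a,b)=1$ elsewhere. To evaluate $E$ on a function of at most $2d$ blocks, give those blocks uniformly random distinct labels and independent maps $f\sim\mu$. These local distributions have consistent marginals, so they define a linear functional. No solution occurs in any of them.

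**Separating the label.** Let $p$ be a function of degree at most $d$ on one block. Write $p^y(f)$ for its value on the completion above. It has degree at most $2d$ in $f$. Let $\mathcal I$ be the span of the terms on $f$ of size at most $2d$ that contain a collision. Then $p^y-p^1\in\mathcal I$.

By orthogonal projection for the semidefinite inner product defined by $\beta$, choose $\hat p\in p^1+\mathcal I$, linearly in $p$, orthogonal to $\mathcal I$. Define positive semidefinite forms
$$A(p,q)=\mu[\hat p\hat q],\qquad R_y(p,q)=\frac{\beta[(p^y-\hat p)(q^y-\hat q)]}{1+\epsilon}.$$
The measure $\alpha$ vanishes on the product of an element of $\mathcal I$ with any function of degree at most $2d$. Together with orthogonality, this gives
$$\mu[p^yq^y]=A(p,q)+R_y(p,q).$$
The form $A$ does not depend on $y$. Neither does $\xi=R_y(1,1)$, and we have $\xi\le1/64$ and $A(1,1)=1-\xi$. By Cauchy–Schwarz, both forms have absolute value at most 1 on pairs of terms.

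**Positivity.** The form
$$G=\sum_{\substack{X\subseteq[2N]\\|X|\le N}}\ \mathbb E_{y\colon X\hookrightarrow[N]}\Bigl[\bigotimes_{x\in X}R_{y(x)}\otimes\bigotimes_{x\notin X}A\Bigr]$$
is positive semidefinite. Let $\tau,\tau'$ be terms of size at most $d$, and let $J$ be the set of blocks they touch. Expanding $A+R_y$ in each block gives $E[\tau\tau']=\sum_{X_0\subseteq J}e(X_0)$, where
$$e(X_0)=\mathbb E_{y\colon X_0\hookrightarrow[N]}\prod_{x\in X_0}R_{y(x)}(\tau_x,\tau'_x)\prod_{x\in J\setminus X_0}A(\tau_x,\tau'_x).$$
In $G(\tau,\tau')$, the summand $e(X_0)$ is instead multiplied by $\Pr[\operatorname{Bin}(2N-|J|,\xi)\le N-|X_0|]$. Since $|e(X_0)|\le1$ and $|J|\le2d$,
$$|E[\tau\tau']-G(\tau,\tau')|\le4^d\Pr[\operatorname{Bin}(2N,\xi)\ge N/2]\le4^d\,4^N64^{-N/2}\le2^{-d}.$$
Summing over pairs of terms proves (4). ∎

*Proof of Theorem 15.* Suppose $T\le N^{1/20}$, and put $K=2^TN^{T^2}$. The adversary maintains a term $\rho$ with $E[\rho]>0$ that forces all its answers to be valid.

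We first describe one selection step. Let $S\subseteq\{0,1\}^n$ depend on the input, with membership decided by trees of depth at most $T^2$. Then $|S|$ is a sum of at most $K$ terms $\sigma$, each certifying that a particular element $a$ lies in $S$.

Suppose $1\le t\le2^T$ and $\Phi=E[\rho(|S|-t)]\ge8K^22^{-d}$. By (4),
$$\sum_{(a,\sigma)}E[\rho\sigma(|S|-t)]=E[\rho(|S|-t)^2]+t\Phi\ge\Phi/2.$$
Thus some $(a,\sigma)$ satisfies
$$E[\rho\sigma(|S|-t)]\ge\frac{\Phi}{2K}.\tag{5}$$

To answer a Long Choice query, put $S_0=\{0,1\}^n$ and $t_i=2^{n-i}-1$. Initially $E[\rho(|S_0|-t_0)]=E[\rho]$. For $i\le n-2$, select $a_i\in S_i$ by (5) and add its term $\sigma$ to $\rho$. The predicate $P_i(a_0,\dots,a_i,\cdot)$ splits $S_i\setminus\{a_i\}$ into sets $S^0$ and $S^1$. On inputs satisfying $\rho$,
$$|S_i|-t_i=(|S^0|-t_{i+1})+(|S^1|-t_{i+1}).$$
Let $S_{i+1}$ be a side that retains at least half of the value in (5).

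Select $a_{n-1}$ in the same way, and put $S_n=S_{n-1}\setminus\{a_{n-1}\}$. Since $t_n=0$, averaging over the terms of $|S_n|$ selects $a_n$ with a further loss of at most a factor $K$. The resulting term forces $a_0,\dots,a_n$ to be a valid answer.

Each Long Choice query adds at most $(T+1)T^2$ variables and costs a factor of at most $(4K)^{T+1}$. A variable query costs a factor of at most $N$. A repeated query receives its earlier answer. Throughout, therefore, $|\rho|\le2T^4$ and the tracked value is at least $N^{-O(T^4)}$. Since $T^4\log N=o(d)$, the degree and size conditions for (5) always hold.

At the end, the output must be correct on every completion of $\rho$. So $\rho$ contains a solution, which gives $E[\rho]=0$, a contradiction. ∎

Combining Observation 4, Theorem 12, Lemma 14 and Theorem 15 gives the comparison of the two models of iteration.

**Corollary 17.** In the black-box setting, $\mathsf{PLC}$ is incomparable with $\mathsf{PPP}^k$ for every $k\ge2$, and with $\bigcup_k\mathsf{PPP}^k$. The same holds for the $\mathsf{PWPP}$ hierarchy, and after closing either side under adaptive Turing reductions.
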